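# A short proof that the Floer coproducts of a cotangent bundle agree with the loop coproduct

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cieliebak, Hingston and Oancea proved that four Floer-theoretic coproducts of a cotangent bundle agree with the Goresky–Hingston coproduct. We give a simpler proof, for every closed manifold and every field. The four Floer coproducts are compared by linear interpolation of 1-forms on the fixed surface $\mathbb C\setminus\{0,1\}$. The loop coproduct appears when we cut two round holes in this surface and let them grow until they touch.

## 1. Introduction

Let $M$ be a closed $n$-manifold, not necessarily orientable or spin. Let $\Lambda$ be its free loop space and $\Lambda_0$ the constant loops. Coefficients are in a field. There are isomorphisms

$$H_*(\Lambda,\Lambda_0;\eta)\cong FH^{>0}_*(T^*M)\cong SH^{>0}_*(D^*M)\cong SH^{1-*}_{<0}(S^*M).\tag{1}$$

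The first is Viterbo's isomorphism, with its local system $\eta$ [A, AS]. The second is given by continuation, and the third is Poincaré duality [CO1]. These groups carry five coproducts of degree $1-n$, whose definitions are recalled below:

- the loop coproduct $\lambda$ of Sullivan and Goresky–Hingston [Su, GH];
- the Abbondandolo–Schwarz coproduct $\lambda^{AS}$ [AS];
- Seidel's varying weights coproduct $\lambda^w$ [EO];
- the continuation coproduct $\lambda^F$ [CO2];
- the dual $\lambda^{PD}$ of the pair-of-pants product on $SH^{<0}(S^*M)$ [CHO2].

**Theorem** (Cieliebak–Hingston–Oancea [CHO, Theorem 1.1]). *The five coproducts correspond to each other under (1).*

Overall signs are conventions, since negating an isomorphism negates the transported coproduct. We do not treat the further results of [CHO] on Rabinowitz loop homology and reduced loop homology.

**The previous proof.** The only proof I know is that of [CHO]. It obtains $\lambda=\lambda^{AS}$ from hybrid Floer–Morse moduli spaces and a Morse model of $\lambda$. It obtains $\lambda^{AS}=\lambda^w$ from a limit of Fredholm problems. The comparisons of $\lambda^w$, $\lambda^F$ and $\lambda^{PD}$ are imported from [CO2, CHO2], which develop products on mapping cones and a multiplicative duality theorem. A second argument in [CHO] gives $\lambda=\lambda^F$ using $A_2^+$-structures, two hexagons of annuli, and obstruction bundles.

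**What is new** is the proof.

1. One neck estimate gives $\lambda^{AS}=\lambda^w=\lambda^F$ at once (§3).
2. The duality isomorphism has an explicit inverse. With it, the comparison with $\lambda^{PD}$ is a linear homotopy between two triangles (§4). This replaces the input from [CO2, CHO2].
3. The comparison with $\lambda$ restricts the same 1-forms to one rectangle of plane domains (§5). There are no constant components and no obstruction bundles, and no Morse theory on $\Lambda$ is needed.

That boundary nodes produce string operations is an idea of Fukaya [F] and Cieliebak–Latschev [CL]. Comparing the coproducts through annuli is the idea of [CHO]. Simplices of Floer data appear in [EO].

We assume the definitions, the additive isomorphisms (1), and the standard analysis of Floer's equation in exact manifolds [A, AS2, R]. As usual, the definitions do not depend on auxiliary choices, so we make convenient ones. We use no earlier comparison of products or coproducts.

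## 2. Floer data and two lemmas

Fix a metric on $M$, with its almost complex structure $J$ on $T^*M$. Put $r=|p|$, $\theta=p\,dq$ and $\alpha=\theta/r$. Then $Y=J\partial_r$ is the Reeb field of $\alpha$, and $J$ preserves $\ker dr\cap\ker\alpha$. So $d\alpha$ and $dr\wedge\alpha$ are nonnegative on complex lines.

A radial Hamiltonian $h(r)$ has vector field $h'(r)Y$, and its 1-periodic orbits have action $rh'-h$. Call $h$ *admissible* if it is convex, $h(0)=0$, and at infinity it is either quadratic or linear with slope outside the length spectrum. Its nonconstant orbits are then those of positive action. They generate a Floer complex $F(h)$. A quadratic $h$ computes $FH^{>0}$, and the direct limit over linear $h$ is $SH^{>0}$.

Our surfaces have one input. The main one is $\Sigma=\mathbb C\setminus\{0,1\}$, with input $\infty$, first output $0$ and second output $1$. Prescribe a radial Hamiltonian at each puncture. Fix a bound $b$ for the action of the input, and a radius $r_0$ beyond all orbits with action in $(0,b)$.

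A *datum* is a 1-form $\mathcal K$ on the surface, with values in radial functions, such that:

- near each puncture $\mathcal K=h\,dt$, where $h$ is the prescribed Hamiltonian and $s+it$ is some holomorphic cylindrical coordinate;
- $d\mathcal K\le0$, and $\partial_r d\mathcal K\le0$ for $r\ge r_0$.

Here $d$ is taken along the surface. As in [AS], coefficients may jump along curves, and the inequalities are then distributional. **The data form a convex set**, because a convex combination of cylindrical coordinates is again one near the puncture.

A *solution* is a finite energy map with $(du-X_{\mathcal K})^{0,1}=0$. Applying $dr$ to this equation and differentiating gives

$$\Delta r\;ds\wedge dt+dr\wedge\partial_r^2\mathcal K=u^*d\alpha-\partial_r d\mathcal K\ \ge 0\qquad(r\ge r_0).$$

By the weak maximum principle, solutions stay in $\{r\le r_0\}$. Define the *action* of an oriented curve $C$ in the surface as $A(C)=\int_C\big(u^*\theta-\mathcal K(u)\big)$. For a subsurface $S$, Stokes' theorem gives

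$$0\le E(u|_S):=\tfrac12\int_S|du-X_{\mathcal K}|^2=A(\partial S)+\int_S(d\mathcal K)(u)\le A(\partial S).\tag{2}$$

**Perturbations.** As always, arbitrarily small generic Hamiltonian perturbations are understood. They have no curvature on cylindrical ends, so they change (2) by an arbitrarily small amount, uniformly in gluing lengths. Our action estimates have fixed margins, and we write them for the radial data.

**Operations.** Let $\Gamma$ be a compact oriented family of data. The operation $\langle\Gamma\rangle$ counts rigid pairs (parameter, solution) whose input has action in $(0,b)$ and whose outputs all have positive action. By (2), such solutions cannot break at an orbit of action $\le0$. Standard compactness and gluing give

$$[\partial,\langle\Gamma\rangle]=\pm\langle\partial\Gamma\rangle.\tag{3}$$

They also show that a composition of operations is the operation of the product family, glued with long necks.

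Call a datum *dead* if it has no solution with input action in $(0,b)$ and all outputs of positive action. A family with dead boundary defines a chain map.

**Lemma 1.** *Assign a convex set of dead data to each facet of a simplex. All families over this simplex that send each facet into its assigned set induce the same map on homology.*

*Proof.* Interpolate linearly between two such families. The origins of the coordinates $t$ can be interpolated too, since any two maps from a simplex to a torus are homotopic. The side walls of the resulting prism are dead. Apply (3). ∎

A *neck* is a conformally embedded cylinder $[0,L]\times S^1$ that separates the input, on the side $s=L$, from at least one output. Let $a>0$ be a lower bound for the positive actions at the outputs. The neck is *quiet* for $\mathcal K$ if

$$L>4br_0^2/a^2\qquad\text{and}\qquad(r\partial_r\mathcal K-\mathcal K)(\partial_t)\le a/4\ \text{ on the neck, for } r\le r_0 .$$

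**Lemma 2.** *The data for which a given neck is quiet form a convex set of dead data.*

*Proof.* Convexity is clear. Suppose there is a solution with positive outputs. By (2) its energy is at most $b$. So some circle $C$ of the neck has $\int_C|\partial_tu-X_{\mathcal K}(\partial_t)|^2dt\le b/L$. Since $|\theta|\le r_0$,

$$A(C)=\int_C\theta(du-X_{\mathcal K})+\int_C(r\partial_r\mathcal K-\mathcal K)\le r_0\sqrt{b/L}+\frac a4<\frac{3a}4 .$$

By (2), the outputs beyond $C$ have total action at most $A(C)$. This contradicts the choice of $a$. ∎

## 3. The coproducts $\lambda^{AS}$, $\lambda^w$ and $\lambda^F$

For small $\delta>0$ there is a 1-form $\beta_1$ on $\Sigma$ with $d\beta_1\le0$, equal to $dt$ near each puncture, and such that

$$\beta_1=0\quad\text{on }\{\delta/2\le|z|\le1-\delta/2\}.$$

To construct it, start with $\frac1{2\pi}d\arg(z-1)$, which is exact on the unit disc. Subtract the differential of a cut-off primitive, so that it vanishes for $|z|\le1-\delta/2$. Then add $\frac1{2\pi}\chi(|z|)\,d\arg z$, where $\chi$ decreases from $1$ to $0$ inside $(0,\delta/2)$.

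Let $\beta_2$ be the image of $\beta_1$ under $z\mapsto1-z$, corrected by an exact form near $\infty$ so that it agrees with $\beta_1$ there.

Put admissible Hamiltonians $h_0\le h_1,h_2$ at the input and the outputs. A *coproduct path* is a path of data that starts at a datum with a quiet round neck centred at $0$ and ends at one with a quiet round neck centred at $1$. The *standard path* is the segment from $h_0\beta_1$ to $h_0\beta_2$, with $h_0$ increased to $h_1,h_2$ very near the outputs.

Given two coproduct paths, choose $\delta$ so small that $\beta_1$ and $\beta_2$ vanish on the respective necks of both. By Lemmas 1 and 2, both paths induce the same map as the standard path.

Gluing continuation cylinders to the ends of the standard path gives another coproduct path. So this map commutes with continuation. It defines a single coproduct $\lambda^{\rm Fl}$ on $FH^{>0}\cong SH^{>0}$.

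**Proposition 3.** $\lambda^w=\lambda^F=\lambda^{AS}=\lambda^{\rm Fl}$.

*Proof.* Each operation counts solutions for data $h\beta_\tau$, $0<\tau<1$, with $h$ admissible. The function $rh'-h$ is nonnegative and bounded on $\{r\le r_0\}$. So it suffices to find, as $\tau\to0$, round necks about $0$ whose lengths tend to infinity and on which $\beta_\tau(\partial_t)\le o(1)$. The case $\tau\to1$ is symmetric. The data near both ends are then dead, and the rest of the family is a coproduct path.

For $\lambda^w$, the defining forms equal $\tau\,dt$ on such necks. For $\lambda^F$, whose output Hamiltonians are $2h$, they equal $-dt$ on such necks.

The operation $\lambda^{AS}$ counts a positive Floer half-cylinder $u$ and two negative ones $v,w$, subject to

$$v(0,t)=u(0,\tau t),\qquad w(0,t)=u(0,\tau+(1-\tau)t).$$

Consider on $\Sigma$ the multivalued function

$$\zeta=\frac1{2\pi}\Big(\tau\log\frac z\tau+(1-\tau)\log\frac{1-z}{1-\tau}\Big).$$

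Its only critical point is $z=\tau$, where $\operatorname{Re}\zeta=0$. It identifies $\{\operatorname{Re}\zeta>0\}$ with a half-cylinder of circumference $1$. It identifies $\{\operatorname{Re}\zeta<0\}$ with two legs of circumferences $\tau$ and $1-\tau$.

Thus $(u,v,w)$ is a solution for $\beta_\tau=f\,d\operatorname{Im}\zeta$, where $f$ equals $1$, $1/\tau$ and $1/(1-\tau)$ on the three pieces. Since $f$ jumps upward on entering the legs, $d\beta_\tau\le0$. These data depend smoothly on $\tau$ in coordinates that keep the seam fixed.

On $|z|=\tau$ we have $|1-z|\ge1-\tau$, hence $\operatorname{Re}\zeta\ge0$. So the first leg lies in $\{|z|<\tau\}$. On the neck $\tau\le|z|\le\sqrt\tau$, with $z=e^{2\pi(s+it)}$, it follows that

$$|\beta_\tau(\partial_t)|\le\frac1{1-\tau}\Big|\tau+(1-\tau)\operatorname{Re}\frac z{z-1}\Big|=O(\sqrt\tau).$$

This neck has length $\frac1{4\pi}\log(1/\tau)\to\infty$. ∎

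## 4. The coproduct $\lambda^{PD}$

### Definitions

From now on $K$ is admissible, vanishes exactly for $r\le1$, and has slope $\mu$ for $r\ge2$. Take $\mu$ large, with $\mu$ and $2\mu$ outside the length spectrum. Let $\ell$ be the largest length of a closed geodesic below $\mu$, and choose $R$ with $R\ell<\mu(R-3)$.

Choose a radial Hamiltonian $G$ and a constant $c$ such that:

- $G=K-c$ on $[0,R-1]$;
- $G$ is concave on $[2,\infty)$, with strict maximum $G(R)=0$;
- $G$ has slope $-\mu$ at infinity.

Then $\mu(R-3)\le c\le\mu(R-1)$, and

$$G\le0\le K,\qquad G+c\le K.\tag{4}$$

Fix $b\in(R\ell,c)$. The orbits of $G$ with $G'>0$ are of two kinds. The *inner* ones are the nonconstant orbits of $K$, and have action $>c$. Continuation from $G+c$ to $K$ identifies their complex with $F(K)$. The *outer* ones lie in $R-1<r<R$. They are exactly the orbits with action in $(0,b)$. Let $W$ be the homology of their complex.

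For $m\ge1$, no orbit of $mG$ has action in $(R\ell,c)$. Indeed, on the concave part a slope $\le\ell$ gives action $\le R\ell$, and a slope $\ge\mu$ gives action $\ge\mu(R-1)$. The positive actions also stay away from $0$. So continuation from $mG$ to $G$ is an isomorphism in the window $(0,b)$. Write $\kappa$ for this map when $m=2$.

The functions $-mG$ are the V-shaped Hamiltonians that define $SH(S^*M)$, for the sphere bundle of radius $R$. Floer cochains of $-G$ are Floer chains of $G$. The definitions therefore read as follows.

- $SH^{1-*}_{<0}(S^*M)$ is the direct limit of $W_{*-1}$ as $\mu\to\infty$.
- $\lambda^{PD}\kappa=\langle G\beta\rangle$, where $\beta$ is a closed form on $\Sigma$ equal to $2dt$ at the input and $dt$ at the outputs.
- The third isomorphism in (1) is induced by the component $D$ of the differential of $G$ from inner to outer orbits.

For the last item, duality is compatible with the exact sequence of the pair $(D^*M,S^*M)$ [CO1, Theorems 9.4 and 9.5]. So the isomorphism is the connecting map

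$$SH_*^{>0}(D^*M)=SH^{-*}_{<0}(D^*M,S^*M)\to SH^{1-*}_{<0}(S^*M),$$

which is $D$ in the V-shaped model of that sequence [CFO].

### An inverse for $D$

Say that a datum *loses $c$* if $d\mathcal K\le-\nu$ for some real-valued 2-form $\nu$ on the surface with $\int\nu=c$. These data form a convex set. They are dead by (2), because $c>b$.

By (4) there are two data on the cylinder with input $G$ and output $K$:

- $\Pi_0$ increases $G$ to $0$, vanishes on a long neck, and then increases to $K$;
- $\Pi_1$ increases $G$ to $G+c$ by adding constants, and then increases to $K$.

The first has a quiet neck and the second loses $c$. So the segment $\Pi$ between them defines a map $P=\langle\Pi\rangle:W_*\to H_{*+1}(F(K))$.

**Lemma 4.** $PD=\pm\mathrm{id}$.

*Proof.* Let $\tilde P$ be the same count, with all orbits of $G$ allowed as inputs. Take the neck of $\Pi_0$ long enough to be quiet for all of them. Then (3) gives $[\partial,\tilde P]=\pm\langle\Pi_1\rangle$. On inner orbits, $\langle\Pi_1\rangle$ is the identification with $F(K)$.

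Next, $\tilde P$ vanishes on orbits with $G'\le0$. To see this, let $\theta'=f(r)\alpha$, where $f$ is nondecreasing, zero near $0$, and $1$ for $r\ge1$. (Such forms are also used in [CL, CHO].) The form $d\theta'$ is nonnegative on complex lines. It also annihilates $X_{\mathcal K}$, which is a multiple of $Y$ and vanishes for $r\le1$. Hence $u^*d\theta'\ge0$, and Stokes' theorem gives

$$K'(\text{output})\le G'(\text{input}).$$

So the output cannot have $K'>0$. The same argument applies to each piece of a broken solution. By compactness, the conclusion survives small perturbations.

If $x$ is a cycle of inner orbits, its differential for $G$ is $Dx$ plus orbits with $G'\le0$. Therefore $PDx$ is homologous to $\pm x$. ∎

### Two triangles

**Proposition 5.** $(P\otimes P)\lambda^{PD}=\pm\lambda^{\rm Fl}P$.

*Proof.* Compose both sides with $\kappa$. Both become operations of families on $\Sigma$ with input $2G$ and outputs $K,K$.

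On the left, we glue a copy of $\Pi$ to each output of $G\beta$ and obtain a square of data. The necks of the two copies of $\Pi_0$ become round necks $N_1,N_2$ about $0,1$. For $i=1,2$, let $\mathcal D_i$ be the set of data for which $N_i$ is quiet. Let $\mathcal D_3$ be the set of data that lose $c$.

One side of the square lies in $\mathcal D_1$, an adjacent side lies in $\mathcal D_2$, and the other two lie in $\mathcal D_3$. Regard the square as a triangle with sides in $\mathcal D_1,\mathcal D_2,\mathcal D_3$.

On the right, define $\lambda^{\rm Fl}$ by a standard path with $\beta_i=0$ on $N_i$. Glue $\Pi$ and then the cylinder for $\kappa$ to its input. This gives a square whose sides lie, in cyclic order, in $\mathcal D_1,\mathcal D_0,\mathcal D_2,\mathcal D_3$. Here $\mathcal D_0$ is the set of data for which the neck of $\Pi_0$, now surrounding $\infty$, is quiet.

Since $G\le0\le K$, there is a datum that vanishes outside tiny neighbourhoods of the punctures. It lies in $\mathcal D_0\cap\mathcal D_1\cap\mathcal D_2$. Attach to the square the linear cone from this datum over the side in $\mathcal D_0$. The cone lies in $\mathcal D_0$, so it does not change the operation. Its two new edges lie in $\mathcal D_1$ and $\mathcal D_2$.

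We now have a second triangle with sides in $\mathcal D_1,\mathcal D_2,\mathcal D_3$. Apply Lemma 1. ∎

Given $x\in SH^{>0}(D^*M)$, define $\xi$ by $\lambda^{PD}Dx=(D\otimes D)\xi$. This equation already holds at some finite slope $\mu$. Apply $P\otimes P$ to it. Lemma 4 and Proposition 5 give $\xi=\pm\lambda^{\rm Fl}x$, with a universal sign. **So $\lambda^{PD}$ corresponds to $\lambda^{\rm Fl}$.**

## 5. The loop coproduct

### Definitions

We use continuous loops. Let $\iota$ be the injectivity radius of $M$. Call a loop $\gamma$, or an arc of it, *small* if it stays in the open $\iota$-ball about $\gamma(0)$. Small loops deformation retract onto $\Lambda_0$, so we may work relative to them.

Let $\mathcal U\subset\Lambda\times[0,1]$ be the set of pairs $(\gamma,\tau)$ for which $\gamma|_{[0,\tau]}$ or $\gamma|_{[\tau,1]}$ is small. The loop coproduct of a class $Z$ is defined in three steps [GH, HW]:

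1. Form $Z\times[0,1]\in H_*(\Lambda\times[0,1],\mathcal U)$.
2. Intersect it with $\{\gamma(\tau)=\gamma(0)\}$.
3. Cut $\gamma$ into two loops at time $\tau$.

The intersection is the cap product with the Thom class of the diagonal. It can therefore be computed on any transverse cycle representing $Z\times[0,1]$.

Viterbo's isomorphism $\Psi$ sends an orbit $x$ of $K$ to the chain of boundary loops of the solutions

$$u:[0,\infty)\times S^1\to T^*M,\qquad u(0,\cdot)\subset M,\qquad u(\infty,\cdot)=x,$$

for the datum $K\,dt$. The Morse version in [A, AS, CHO] intersects this chain with stable manifolds. We must prove

$$(\Psi\otimes\Psi)\lambda^{\rm Fl}=\lambda\Psi.\tag{5}$$

Let $b$ now exceed all actions of $K$. We leave the constant orbits unperturbed, as one may in positive action, and use perturbations supported outside $D^*M$. They suffice for transversality, because every curve that we count is connected and leaves $D^*M$ near its input. Thus **solutions are $J$-holomorphic inside $D^*M$**.

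Boundary mapped to $M$ has zero action. So all energies are again at most $b$.

**Lemma 6.** *There is $\varepsilon>0$, depending only on $M$, with the following property. Let $u$ be a solution for $K\beta$, with $d\beta\le0$, on a compact connected surface $S$. Suppose that $\partial S$ consists of a connected curve $C$ and a part $B$ mapped to $M$. If the length of $u(C)$ and the action $A(C)$ are less than $\varepsilon$, then $\operatorname{diam}u(B)<\iota/2$.*

*Proof.* Fix a small $r_1<\min(1,\iota/6)$. The monotonicity lemma [Si, §4] gives $e>0$ with this property: a nonconstant connected $J$-holomorphic curve with boundary on $M$, which passes through $m\in M$ and is proper in the $r_1$-ball about $m$, has area at least $e$. Put $\varepsilon=\min(r_1,e/2)$.

By (2), $E(u)<e$. Suppose that the $r_1$-ball about a point of $u(B)$ misses $u(C)$. The component of its preimage through that point is then a curve as above. It is nonconstant, because $S$ is connected and $u$ leaves the ball. This contradicts $E(u)<e$.

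So $u(B)$ lies within distance $r_1$ of $u(C)$, and its diameter is at most $3r_1$. ∎

In particular, a solution close to breaking at a constant orbit has a small boundary loop. Such breaking is invisible relative to small loops.

Everywhere else, our compactified moduli spaces are manifolds with corners. They define relative chains in the usual way (see [BDHO]), and faces that factor through spaces of lower dimension count as zero. There is no bubbling, by exactness.

We use the standard gluing theorem at a boundary node [FOOO, Chapter 7; L]. It says that if the solutions on the normalization are regular, and evaluation at the two nodal points is transverse to the diagonal, then the nodal solutions form a boundary face of the moduli space on the smoothed surfaces.

### Two growing holes

Parametrize the standard path from $K\beta_1$ to $K\beta_2$ as $\mathcal K_\tau$, $\tau\in[\delta,1-\delta]$. For $0<\rho\le1$, **restrict** $\mathcal K_\tau$ to

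$$\Sigma_{\tau,\rho}=\{z\in\mathbb C:\ |z|\ge\rho\tau,\ \ |z-1|\ge\rho(1-\tau)\}.$$

Require both boundary circles to map to $M$. Parametrize them by $\rho\tau e^{2\pi it}$ and $1-\rho(1-\tau)e^{2\pi it}$.

At $\rho=1$ the circles touch at their base points, which form a node at $z=\tau$. Both $\beta_i$ vanish near the segment $[\delta,1-\delta]$, so near the node the equation is the plain Cauchy–Riemann equation. We keep perturbations away from the node, and at $\tau=\delta,1-\delta$ away from the annuli on which $\beta_1,\beta_2$ respectively vanish.

Let $x\in F(K)$ be a cycle. Consider the solutions with input $x$ over the rectangle $[\delta,1-\delta]\times[0,1]$. Their boundary loops form a chain in $\Lambda\times\Lambda$, taken relative to pairs containing a small loop. Breaking at the input cancels because $\partial x=0$. So the boundary of this chain comes from the four sides of the rectangle.

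**The side $\rho=0$.** Near the outputs, $\mathcal K_\tau=K\,dt$. So for small $\rho$, the surface $\Sigma_{\tau,\rho}$ with its datum is the pair of pants glued to two of the half-cylinders defining $\Psi$. This side contributes $(\Psi\otimes\Psi)\lambda^{\rm Fl}x$.

**The sides $\tau=\delta$ and $\tau=1-\delta$.** Let $\tau=\delta$. For $\delta<\sigma<\frac12$, the set $C_\sigma=\{|z|=\sigma\}\cap\Sigma_{\delta,\rho}$ is either a circle or one arc with ends on the second boundary circle. In this region $\beta_1=0$, so $u$ is $J$-holomorphic. The Cauchy–Schwarz inequality gives the Courant–Lebesgue estimate

$$\int_\delta^{1/2}\operatorname{length}\big(u(C_\sigma)\big)^2\,\frac{d\sigma}\sigma\le2\pi b.$$

Also $|A(C_\sigma)|\le r_0\operatorname{length}u(C_\sigma)$. Take $\delta$ small in terms of $b$, $r_0$ and $\varepsilon$. Then for every $\rho$ and every solution, some $C_\sigma$ has length and action less than $\varepsilon$.

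Apply Lemma 6 to $\Sigma_{\delta,\rho}\cap\{|z|\le\sigma\}$. It shows that the first boundary loop is small. For $\rho=1$ we apply it on the normalization, and the matching condition at the node is not needed.

Symmetrically, the second loop is small at $\tau=1-\delta$. These two sides contribute nothing.

**The side $\rho=1$.** The map $w=1/(z-\tau)$ takes the normalization to the strip

$$-\frac1{2\tau}\le\operatorname{Re}w\le\frac1{2(1-\tau)},$$

with the input at $w=0$. Seen from the input, the first edge has harmonic measure $\tau$. So $\Sigma_{\tau,1}$ is the half-cylinder $[0,\infty)\times S^1$ with $(0,0)$ and $(0,\tau)$ identified. Its two boundary loops are the two arcs of $\gamma=u(0,\cdot)$, up to reparametrizations that fix the endpoints. Such reparametrizations do not affect homology classes.

Regard the $\mathcal K_\tau$ as data on the half-cylinder, and extend this family constantly to $\tau\in[0,1]$. Without the matching condition, the pairs $(\gamma,\tau)$ form a cycle $\mathcal Z$ in $(\Lambda\times[0,1],\mathcal U)$.

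Interpolate linearly to the constant family $K\,dt$, as in Lemma 1. Since $\Lambda\times\{0,1\}\subset\mathcal U$, this shows that

$$[\mathcal Z]=\Psi x\times[0,1].$$

The part of $\mathcal Z$ with $\tau\le\delta$ lies in $\mathcal U$, since $\gamma|_{[0,\delta]}$ is small by the previous step. So does the part with $\tau\ge1-\delta$. On the rest, intersecting with $\{\gamma(\tau)=\gamma(0)\}$ imposes exactly the matching condition at the node. Therefore this side contributes $\lambda\Psi x$.

**Orientations.** The line $\eta_\gamma$ is the orientation line of a Cauchy–Riemann operator on the disc with boundary condition $\gamma^*TM$. This is how $\eta$ enters the definition of $\Psi$ [A].

Orient all moduli spaces by the usual rule: cap off the punctures, pinch off a disc along each boundary circle, and use the complex orientation on what remains. By associativity of linear gluing, this agrees at $\rho=0$ with the orientation defining $(\Psi\otimes\Psi)\lambda^{\rm Fl}$.

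At $\rho=1$ it agrees with the intersection orientation, through the isomorphism given by linear gluing at the node,

$$\eta_\gamma\cong\eta_{\gamma_1}\otimes\eta_{\gamma_2}\otimes\operatorname{or}(T_{\gamma(0)}M).$$

Here $\gamma_1,\gamma_2$ are the two halves of $\gamma$. This isomorphism is natural in the bundle $TM$ over the figure eight. Such a natural isomorphism is what defines $\lambda$ with coefficients in $\eta$.

A vector bundle over the figure eight is determined by its rank and its orientability on each loop. So two natural isomorphisms differ by a sign depending only on these data. That sign is a convention in the definition of $\lambda$, and we fix it by gluing. For orientable $M$ it is a single overall sign.

The sides $\rho=0$ and $\rho=1$ are thus homologous, which proves (5). Together with Proposition 3 and §4, this proves the theorem. ∎
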